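\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\cE}{\mathcal E}
\newcommand{\dd}{\mathrm d}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tP}{\widetilde\Phi}
\newcommand{\eps}{\epsilon}
\renewcommand{\phi}{\varphi}

\title[Sharp conditions for the DGFF on a manifold]{Sharp conditions for the convergence of the discrete Gaussian free field on a compact manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the discrete Gaussian free field on $N$ uniform random points of a compact manifold, with heat kernel conductances of bandwidth $t_N$. In dimension $d\ge2$ it converges to the continuum Gaussian free field if and only if $t_N\to0$ and $Nt_N^{d/2}\to\infty$. The same condition characterizes convergence of the eigenvalues of the graph laplacian. For every $s>0$ we also determine the bandwidths for which the Voronoi extension converges in $H^{-s}$, and we reach the whole range $s>d/2-1$. On the circle of length one the threshold is $t_N\sim\log N/(4N^2)$.
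\end{abstract}

\maketitle

\section{Introduction and main results}

A Riemannian manifold carries a canonical Gaussian free field (GFF), but no canonical lattice on which to discretize it. Cipriani and van Ginkel \cite{CvG} proposed to use the discrete Gaussian free field (DGFF) of a weighted graph drawn on the manifold. They gave three conditions on the graphs that imply convergence to the GFF, and showed that this convergence holds in $H^{-s}$ for $s>d-1/2$. They also verified the conditions for random points with heat kernel weights, provided the bandwidth tends to zero slowly enough. Their bandwidth is not explicit, and their Wasserstein condition forces it to be much larger than $N^{-2/(d(d+4))}$.

\smallskip\noindent\emph{Contributions of this article.}
We find the best Sobolev exponent for general grids, and we give necessary and sufficient conditions for the random grid.

Let $M$ be a smooth, compact, connected Riemannian manifold of dimension $d$, without boundary. We write $\dd x$ for the normalized volume and $0=\lambda_1<\lambda_2\le\dots$ for the eigenvalues of $-\Delta$. The heat semigroup $S_a=e^{a\Delta}$ has kernel $p_a$ with respect to $\dd x$. Let $W$ be the space of smooth functions of mean zero, and let $G$ be the Green's operator. The GFF $\phi$ is the centered Gaussian element of $W'$ with covariance $G$.

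A grid is a set $V_N$ of $N$ distinct points $x_1,\dots,x_N$ with symmetric conductances $c_{ij}\ge0$ that make it connected. Its laplacian
\[
L_Nu(x_i)=\sum_jc_{ij}\big(u(x_i)-u(x_j)\big)
\]
has eigenvalues $0=\lambda_1^N<\lambda_2^N\le\dots$. Let $\mu_N$ be the empirical measure, $(\cdot,\cdot)_N$ the inner product of $L^2(\mu_N)$, and $f^\circ=f-\int f\,\dd\mu_N$. The zero-average DGFF $\phi_N$ is the centered Gaussian vector whose covariance matrix $G_N$ is the pseudo-inverse of $L_N$. We put $\Phi_N=\sqrt N\phi_N$, acting on $W$ by $f\mapsto(\Phi_N,f)_N$. If $C_i$ is the Voronoi cell of $x_i$ and $v_i$ its normalized volume, the Voronoi extension of \cite{CvG} is
\[
\tP_N=\frac1N\sum_i\Phi_N(x_i)\,\nu_i,\qquad \nu_i=\mathbf 1_{C_i}/v_i .
\]
The assumptions of \cite{CvG} are:
\begin{itemize}
\item[(A1)] $\inf_N\lambda_2^N>0$;
\item[(A2)] $(f^\circ,e^{-aL_N}f^\circ)_N\to(f,S_af)$ for all $f\in W$ and $a\ge0$;
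\item[(A3)] $\mu_N\to\dd x$ weakly.
\end{itemize}

\begin{thm}\label{thm:general}
Assume \textup{(A1)} and \textup{(A2)}. Then \textup{(A3)} holds, and $\tP_N\to\phi$ in law in $H^{-s}$ for every $s>d/2$. On every $M$ there are grids satisfying \textup{(A1)--(A3)} for which convergence fails in $H^{-d/2}$.
\end{thm}

Our main results concern the random grid of \cite{CvG}. Let $x_1,x_2,\dots$ be i.i.d.\ with law $\dd x$, let $(t_N)$ be any deterministic sequence of positive numbers, and set
\[
V_N=\{x_1,\dots,x_N\},\qquad c_{ij}=\frac{p_{t_N}(x_i,x_j)}{Nt_N}.
\]
Convergence in law is understood conditionally on the points. Consider the following events:
\begin{itemize}
\item[(a)] $\Phi_N\to\phi$ in law in $W'$ with the weak* topology;
\item[(b)] (A1)--(A3) hold;
\item[(c)] $\lambda_k^N\to\lambda_k$ for every $k$.
\end{itemize}

\begin{thm}\label{thm:main}
Let $d\ge2$. If
\begin{equation}\label{eq:band}
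t_N\to0\quad\text{and}\quad Nt_N^{d/2}\to\infty,
\end{equation}
then \textup{(a)}, \textup{(b)} and \textup{(c)} hold almost surely. Otherwise each of them has probability zero.
\end{thm}

The Sobolev topology imposes a further constraint, this time from above. Put $\Lambda_s(N)=\sum_{j=2}^N\lambda_j^{-s}$. By Weyl's law this is of order $N^{1-2s/d}$, $\log N$ or $1$ according as $s<d/2$, $s=d/2$ or $s>d/2$.

\begin{thm}\label{thm:vor}
Let $d\ge2$ and $s>0$. If
\begin{equation}\label{eq:window}
Nt_N^{d/2}\to\infty\quad\text{and}\quad t_N\Lambda_s(N)\to0,
\end{equation}
then almost surely $\tP_N\to\phi$ in law in $H^{-s}$. Otherwise this event has probability zero.
\end{thm}

For $s<d/2$, condition \eqref{eq:window} reads $N^{-2/d}\ll t_N\ll N^{2s/d-1}$. This window is nonempty exactly when $s>d/2-1$, which is exactly when $\phi$ belongs to $H^{-s}$. For example, $t_N=N^{-2/d}\log N$ gives convergence for all such $s$ at once.

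In dimension one a single large gap between sample points can cut the graph, and the threshold changes. By scaling we may assume that the circle has length one.

\begin{thm}\label{thm:circle}
Let $M=\R/\mathbb Z$, $s>0$ and $\ell=\liminf_NN^2t_N/\log N$. If $t_N\to0$ and $\ell>1/4$, then almost surely \textup{(a)--(c)} hold, and $\tP_N\to\phi$ in law in $H^{-s}$ if and only if $t_N\Lambda_s(N)\to0$. If $t_N\not\to0$ or $\ell<1/4$, each of these four events has probability zero.
\end{thm}

In the sufficiency statements the null set does not depend on $(t_N)$, so the bandwidth may also be chosen after seeing the points. We do not decide the boundary case $\ell=1/4$ on the circle. When $Nt_N^{d/2}$ stays bounded, we show that the field does not converge to $\phi$, but we do not identify a limit.

\smallskip\noindent\emph{Earlier work.}
Spectral convergence on manifolds is known for compactly supported kernels down to the connectivity scale, where $Nt_N^{d/2}$ is at least of order $\log N$; see \cite{GGHS,CGT} and the recent variance bounds of \cite{Divol}. For Gaussian weights, Cheng and Wu \cite{CW} assume $Nt_N^{d/2+2}\ge C\log N$. These papers give rates, which we do not. Theorem~\ref{thm:main} removes the logarithm, also for Gaussian weights (Remark~\ref{rmk:gauss}). It thus covers a regime in which a compactly supported kernel gives a disconnected graph. For Euclidean Poisson clouds of bounded mean degree, homogenization results are proved in \cite{BC,AV}; there the limit involves an effective constant. For the DGFF with ergodic degenerate conductances on $\mathbb Z^d$, convergence in $H^{-s}$ for $s>d/2$ is proved in \cite{ASS}.

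Comparing Dirichlet forms through an interpolation map is the method of \cite{BIK}, and heat kernel interpolation was used in \cite{CW}. We interpolate by the Nadaraya--Watson estimator and bound its gradient as in the reverse Poincar\'e inequality for diffusion semigroups \cite{BGL}. The key point is that the graph energy is exactly an integral of local variances of this estimator. The resulting inequality (Lemma~\ref{lem:key}) holds for every configuration of points, and holes in the sample enter it only through negative moments of a smoothed density.

\smallskip\noindent\emph{Structure of the paper.}
Section~\ref{sec:prelim} collects facts on the manifold, the fields and the sample. Section~\ref{sec:proofs} treats general grids and the events (a)--(c). Section~\ref{sec:vor} treats the Voronoi extension of the random grid.

\smallskip\noindent\emph{Notation.}
Constants $c,C$ are positive and independent of $N$. We write $r=r(x,y)$ for the geodesic distance, $|B|$ for the normalized volume of a set, $\|\cdot\|_p$ for the norm of $L^p(\dd x)$, and $p'$ for the conjugate exponent. We abbreviate $t=t_N$, $\tau=t/2$ and $h=N^{-1/d}$.

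\section{Preliminaries: definitions and estimates}\label{sec:prelim}

\subsection{The manifold}
Let $(e_j)$ be an orthonormal basis of eigenfunctions, so that $\|\psi\|_{-s}^2=\sum_{j\ge2}\lambda_j^{-s}\langle\psi,e_j\rangle^2$. Recall that $\lambda_j\asymp j^{2/d}$ for $j\ge2$. For $0<a\le1$ and all $x,y\in M$,
\begin{gather}
C^{-1}a^{-d/2}e^{-Cr^2/a}\le p_a(x,y)\le Ca^{-d/2}e^{-r^2/(Ca)},\label{eq:gauss}\\
|\nabla_x^k\log p_a(x,y)|\le Ca^{-k/2}(1+r/\sqrt a)^k,\qquad k=1,2,\label{eq:grad}\\
\nabla_x^2\log p_a(x,y)\ge-\Big(\frac1{2a}+C\Big(1+\frac{r^2}a\Big)\Big)\mathrm{Id}.\label{eq:ham}
\end{gather}
The first estimate is in \cite{LY} and the second in \cite{ST}. The third comes from Hamilton's matrix Harnack inequality \cite[Section 4]{Ham}. It states that a positive solution $u$ of the heat equation on $M$ with unit mass satisfies, for $0<a\le1$ and a constant $B=B(M)$,
\[
\nabla^2\log u\ge-\Big(\frac1{2a}+C\Big(1+\log\frac B{a^{d/2}u}\Big)\Big)\mathrm{Id}.
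\]
Inserting the lower bound of \eqref{eq:gauss} gives \eqref{eq:ham}.

By \eqref{eq:gauss} we can fix $A>1$ so large that, for all small $a$ and all $n$,
\begin{equation}\label{eq:absorb}
(1+r/\sqrt a)^np_a\le C_n\,p_{Aa},\qquad p_a^2\ge c\,a^{-d/2}p_{a/A}.
\end{equation}
Moreover $\sum_{\lambda_j\le\lambda}e_j(x)^2\le e\,p_{1/\lambda}(x,x)\le C\lambda^{d/2}$ for $\lambda\ge\lambda_2$. Summing over dyadic ranges of $\lambda$ gives
\begin{equation}\label{eq:weyl}
\sum_{j=2}^N\lambda_j^{-s}e_j(x)^2\le C\Lambda_s(N),\qquad\text{and}\qquad
\sum_{j>J}\lambda_j^{-s}e_j(x)^2\le C\lambda_J^{d/2-s}\ \text{ if }s>d/2 .
\end{equation}

The Green's kernel satisfies $|\nabla_xG(x,y)|\le Cr^{1-d}$ \cite[Chapter 4]{Aubin}. By elliptic regularity and Rellich's theorem, $\nabla G:L^p\to L^u$ is compact when $1<p,u<\infty$ and $1/u>1/p-1/d$. We also use the Sobolev inequality $\|F\|_{-\sigma}\le C\|F\|_p$ for $0<\sigma<d/2$ and $1/p=1/2+\sigma/d$.

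\subsection{The discrete field}
Put $\cE_N(u)=(u,L_Nu)_N$. The variance of $(\Phi_N,f)_N$ is
\begin{equation}\label{eq:var}
Q_N(f):=(f,G_Nf)_N=\sup_u\big\{2(f^\circ,u)_N-\cE_N(u)\big\}=\sup_{u\text{ nonconstant}}\frac{(f^\circ,u)_N^2}{\cE_N(u)} .
\end{equation}
With $\tilde f(x_i)=(\nu_i,f)$ we have $\langle\tP_N,f\rangle=(\Phi_N,\tilde f)_N$.

Event (a) holds if and only if $Q_N(f)\to(f,Gf)$ for all $f\in W$; see \cite[Section 3.1]{CvG}. We also use the standard criterion for Gaussian measures on a Hilbert space \cite[Section 3.8]{Bog}. It says that $\tP_N\to\phi$ in law in $H^{-s}$ if and only if $Q_N(\tilde f)\to(f,Gf)$ for all $f\in W$ and
\begin{equation}\label{eq:tail}
\lim_{J\to\infty}\limsup_{N\to\infty}R_N(J)=0,\qquad R_N(J):=\sum_{j>J}\lambda_j^{-s}Q_N(\tilde e_j).
\end{equation}

\subsection{The random grid}
Define
\[
\rho_a(x)=\frac1N\sum_ip_a(x,x_i),\qquad D(x)=\min_{i\le N}r(x,x_i),\qquad \zeta(x_i)=\frac1{Nv_i}.
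\]
Since $\rho_{a+a'}=S_{a'}\rho_a$, Jensen's inequality shows that $\|\rho_a\|_p$, $\|\rho_a-1\|_p$ and $\|1/\rho_a\|_q$ are nonincreasing in $a$.

On the circle we use the law of the maximal spacing \cite{Dev}: almost surely, the longest gap of $V_N$ in a given arc has length $(1+o(1))\log N/N$.

\begin{lemma}\label{lem:sample}
Almost surely the following hold, simultaneously for all positive sequences $(a_N)$.
\begin{enumerate}
\item[(i)] $\mu_N\to\dd x$ and $\max D\to0$. For some constant $R$, eventually $|\{D>Rh\}|\le1/4$.
\item[(ii)] If $Na_N^{d/2}\to\infty$, then $\|\rho_{a_N}-1\|_p\to0$ for all $p<\infty$.
\item[(iii)] Let $1\le q<\infty$. Then $\|1/\rho_{a_N}\|_q$ is bounded if $d\ge2$ and $Na_N^{d/2}\to\infty$. It is also bounded if $M=\R/\mathbb Z$ and $\liminf N^2a_N/\log N>q/16$.
\item[(iv)] $\int\zeta^\alpha\,\dd\mu_N$ is bounded for every $\alpha\in(0,1)$.
\end{enumerate}
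\end{lemma}

\begin{proof}
It suffices to consider rational values of all parameters. Let $n(x)$ be the number of points of $V_N$ in the ball $B(x,h)$. Then
\[
\p(n(x)\ge k)\le C^k/k!,\qquad \p(D(x)>kh)\le e^{-ck^d}.
\]
Cover $M$ by $CN$ balls of radius $h$. A union bound and Borel--Cantelli show that, eventually,
\begin{equation}\label{eq:max}
\max n\le\log N,\qquad\max D\le k_Nh,\qquad k_N:=C(\log N)^{1/d}.
\end{equation}
Fix $K\in\mathbb N$ and consider the random variables
\[
|\{n\ge k\}|\ \ (k\le\log N),\qquad|\{D>kh\}|\ \ (k\le k_N),\qquad\|\rho_{Kh^2}-1\|_1 .
\]
Moving one point changes each of them by at most $C\log N/N$. By the bounded differences inequality \cite{McD} and Borel--Cantelli, eventually none of them exceeds its mean by more than $N^{-1/3}$. Together with the law of large numbers, this proves (i).

(ii) We have $\|n\|_p^p\le\sum_{k\le\log N}k^p(C^k/k!+N^{-1/3})\le C_p$. By \eqref{eq:gauss}, $\rho_{h^2}\le CS_{Ah^2}n$, so $\rho_{h^2}$ is bounded in every $L^p$. Next,
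\[
\E\|\rho_{Kh^2}-1\|_1\le\big(N^{-1}\sup_xp_{2Kh^2}(x,x)\big)^{1/2}\le CK^{-d/4}.
\]
Since eventually $a_N\ge Kh^2$, monotonicity gives $\|\rho_{a_N}-1\|_1\to0$. Interpolation gives (ii).

(iii) Let $d\ge2$. Keeping only the nearest point, $\rho_{Kh^2}\ge c_K\exp(-CD^2/(Kh^2))$. Therefore
\[
\int\rho_{Kh^2}^{-q}\,\dd x\le C_{K,q}\sum_{0\le k\le k_N}e^{Cq(k+1)^2/K}\big(e^{-ck^d}+N^{-1/3}\big).
\]
As $d\ge2$ and $k_N^2\le C\log N$, this is bounded once $K$ is large in terms of $q$. We conclude by monotonicity.

On the circle, fix $\beta>q/16$ and $\eta\in(q/(8\beta),2)$, and let $a=\beta\log N/N^2$. We have $\rho_a\ge c(\log N)^{-1/2}e^{-D^2/(4a)}$ and $N\max D\le(\frac12+o(1))\log N$. Hence eventually $qD^2/(4a)\le\eta ND$ everywhere, and
\[
\int\rho_a^{-q}\,\dd x\le2^q+C(\log N)^{q/2}\int\mathbf 1_{\{\rho_a<1/2\}}e^{\eta ND}\,\dd x .
\]
Now $\p(ND(x)>y)\le e^{-2y}$, and Chernoff's bound gives $\p(\rho_a(x)<1/2)\le e^{-c\sqrt{\log N}}$. By H\"older's inequality the last term has expectation at most $Ce^{-c\sqrt{\log N}}$. It therefore tends to zero almost surely along $N_k=\lceil\theta^k\rceil$, for any $\theta>1$. To pass to all $N$, choose $\beta$ and $\theta$ with $\beta\theta^2<\liminf N^2a_N/\log N$. For large $k$ and $N_k\le N<N_{k+1}$ we have $a_N\ge\beta\log N_k/N_k^2$. Since $N\rho_a$ increases with $N$ for fixed $a$, monotonicity in $a$ finishes the proof.

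(iv) The sum $\sum_{i\le N}v_i^{-\alpha}$ increases with $N$, so it suffices to treat $N=2^k$. The cell $C_i$ contains the ball around $x_i$ whose radius is half the distance to the nearest other point. Thus
\[
\int\zeta^\alpha\,\dd\mu_N\le C+\frac CN\sum_{i\ne j}\chi(x_i,x_j),\qquad\chi=(Nr^d)^{-\alpha}\mathbf 1_{\{r\le h\}} .
\]
The pairs with $Nr^d<N^{-1/4}$ contribute a term with mean at most $CN^{-(1-\alpha)/4}$. The remaining part $\chi'$ of $\chi$ satisfies $\int\chi'(x,y)\,\dd y\le C/N$ and $\chi'\le N^{1/4}$. Its contribution therefore has bounded mean and variance at most $CN^{-1/2}$. Markov's and Chebyshev's inequalities give probabilities that are summable along $N=2^k$.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:general}}
Let $\mu$ be a weak limit point of $(\mu_N)$. By (A2) at $a=0$ and polarization, smooth functions have the same covariances under $\mu$ as under $\dd x$. This extends to bounded Borel functions, so $\mu(B)\mu(B')=|B||B'|$ for disjoint Borel sets $B,B'$. If $|B|<1$, choose disjoint sets $B',B''$ of positive volume outside $B$. The three resulting identities give $\mu(B)=|B|$. This proves (A3).

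Under (A1)--(A3), it is shown in \cite[Section 4.3]{CvG} that $Q_N(\tilde f)\to(f,Gf)$ for $f\in W$. By (A1), Jensen's inequality on each cell, and \eqref{eq:weyl},
\[
R_N(J)\le C\int\sum_{j>J}\lambda_j^{-s}\tilde e_j^{\,2}\,\dd\mu_N\le C\sup_x\sum_{j>J}\lambda_j^{-s}e_j(x)^2\le C\lambda_J^{d/2-s}.
\]
This gives \eqref{eq:tail} for $s>d/2$.

For the last assertion take the random grid with $t_N=1/\log N$. By Theorems~\ref{thm:main}--\ref{thm:circle}, whose proofs do not use this assertion, it satisfies (A1)--(A3) almost surely. It does not converge in $H^{-d/2}$, because $t_N\Lambda_{d/2}(N)\asymp1$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{A bound on the Green's function}
Write $\rho=\rho_\tau$. For $x\in M$, give the point $x_i$ the probability $p_\tau(x,x_i)/(N\rho(x))$. Let $E_x$, $\Var_x$ and $\Cov_x$ refer to this probability measure on $V_N$. Define
\begin{gather*}
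Tf=S_\tau(f\mu_N)=\rho\,E_xf,\qquad w=S_\tau(1/\rho),\qquad\xi_x(x_i)=\nabla_x\log p_\tau(x,x_i),\\
\gamma(x)=\max_{v\in T_xM,\ |v|=1}E_x\langle\xi_x,v\rangle^2,\qquad b=t\gamma/\rho^2 .
\end{gather*}

\begin{lemma}\label{lem:key}
For every configuration of points, every $t>0$ and all $u,f:V_N\to\R$,
\begin{gather}
\cE_N(u)=\frac1t\int\rho^2\Var_x(u)\,\dd x\le\frac1t\int\rho_tu^2\,\dd\mu_N,\label{eq:fact}\\
Q_N(f)^{1/2}\le\Big(\int b\,|\nabla GTf^\circ|^2\,\dd x\Big)^{1/2}+\Big(t\int wf^2\,\dd\mu_N\Big)^{1/2}.\label{eq:key}
\end{gather}
\end{lemma}

\begin{proof}
Insert $p_t(x_i,x_j)=\int p_\tau(x,x_i)p_\tau(x,x_j)\,\dd x$ into
\[
\cE_N(u)=\frac1{2N^2t}\sum_{i,j}p_t(x_i,x_j)\big(u(x_i)-u(x_j)\big)^2 .
\]
This gives the identity in \eqref{eq:fact}. The inequality follows from $\Var_xu\le E_xu^2$ and $S_\tau\rho=\rho_t$.

Let $U(x)=E_xu$. Differentiating gives $\nabla U=\Cov_x(u,\xi_x)$, so
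\[
|\nabla U|^2\le\gamma\Var_xu=b\cdot t^{-1}\rho^2\Var_xu .
\]
The function $Tf^\circ$ has integral zero, so it equals $-\Delta GTf^\circ$. Hence
\[
(f^\circ,u)_N=\int\rho\,E_x(f^\circ u)\,\dd x=\int\langle\nabla U,\nabla GTf^\circ\rangle\,\dd x+\int\rho\Cov_x(f,u)\,\dd x .
\]
By Cauchy--Schwarz and \eqref{eq:fact}, the first integral on the right is at most $\cE_N(u)^{1/2}(\int b|\nabla GTf^\circ|^2)^{1/2}$ in absolute value. The second is at most $\cE_N(u)^{1/2}(t\int E_xf^2\,\dd x)^{1/2}$. Since $\int E_xf^2\,\dd x=\int wf^2\,\dd\mu_N$, \eqref{eq:key} follows from \eqref{eq:var}.
\end{proof}

\subsubsection{The bandwidth condition is sufficient}\label{sec:suff}
Fix a sample satisfying Lemma~\ref{lem:sample}. Assume either that $d\ge2$ and \eqref{eq:band} holds, or that $M=\R/\mathbb Z$, $t\to0$ and $\ell>1/4$. In both cases
\begin{gather}
\|\rho_{\eps t}-1\|_p\to0\quad\text{for all }\eps>0,\ p<\infty,\label{eq:R1}\\
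\sup_N\|1/\rho\|_q<\infty\quad\text{for some }q>\max(2,d).\label{eq:R2}
\end{gather}
When $d\ge2$, \eqref{eq:R2} holds for all $q<\infty$.

\begin{lemma}\label{lem:b}
The functions $b$ are bounded in $L^{q_1}$ whenever $1\le q_1<q/2$. Moreover $(b-1)_+\to0$ in measure, and $t\|w\|_\infty\to0$.
\end{lemma}

\begin{proof}
By \eqref{eq:absorb}, $E_x(1+r/\sqrt\tau)^n\le C_n\rho_{A\tau}/\rho$ for every $n$, where $r$ is the distance from $x$. So \eqref{eq:grad} and Jensen's inequality give
\[
b\le C\rho^{-2}E_x(1+r/\sqrt\tau)^2\le C_n\,\rho_{A\tau}^{1/n}\,\rho^{-2-1/n}.
\]
As $\|\rho_{A\tau}\|_1=1$, the first claim follows from H\"older's inequality with $n$ large.

Differentiating $\rho$ twice gives $E_x(\xi_x\otimes\xi_x)=\nabla^2\rho/\rho-E_x\nabla_x^2\log p_\tau$. By \eqref{eq:ham} and $t=2\tau$,
\[
t\gamma\le1+\frac{t|\nabla^2\rho|+Ct\rho_{A\tau}}\rho .
\]
By Bochner's formula and the spectral theorem,
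\[
t\|\nabla^2\rho\|_2\le Ct\|\Delta S_{\tau/2}(\rho_{\tau/2}-1)\|_2\le C\|\rho_{\tau/2}-1\|_2\to0 .
\]
Since $\rho\to1$ in measure, the second claim follows. Finally, $t\|w\|_\infty\le Ct^{1-d/(2q)}\|1/\rho\|_q\to0$.
\end{proof}

\begin{prop}\label{prop:upper}
Let $f_N=f_N^\circ$ and $\|f_N\|_N\le K$. Every subsequence has a further subsequence along which $f_N\mu_N\to F\,\dd x$ weakly for some $F$ with $\|F\|_2\le K$, and
\[
\limsup Q_N(f_N)\le(F,GF).
\]
\end{prop}

\begin{proof}
For continuous $g$ we have $|(f_N,g)_N|\le K\|g\|_N\to K\|g\|_2$, which gives the existence of $F$. Next, $|Tf_N|^2\le\rho\,T(f_N^2)$ and $\int T(f_N^2)\le K^2$. By \eqref{eq:R1}, $Tf_N$ is thus bounded in $L^p$ for every $p<2$. Also $(Tf_N,g)=(f_N,S_\tau g)_N\to(F,g)$. So $Tf_N\to F$ weakly in $L^p$ for $1<p<2$.

Choose $q_1$ with $\max(1,d/2)<q_1<q/2$. Then $1/(2q_1')>1/2-1/d$, so $\nabla G:L^p\to L^{2q_1'}$ is compact for $p$ close to $2$. Hence $|\nabla GTf_N|^2\to|\nabla GF|^2$ in $L^{q_1'}$. By Lemma~\ref{lem:b}, $(b-1)_+\to0$ weakly in $L^{q_1}$. Therefore
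\[
\limsup\int b\,|\nabla GTf_N|^2\,\dd x\le\int|\nabla GF|^2\,\dd x=(F,GF).
\]
The square of the last term in \eqref{eq:key} is at most $K^2t\|w\|_\infty$, which tends to zero.
\end{proof}

\begin{lemma}\label{lem:energy}
For smooth $g$ we have $\cE_N(g)\to\|\nabla g\|_2^2$.
\end{lemma}

\begin{proof}
Let $\psi(x,y)=p_t(x,y)(g(x)-g(y))^2/(2t)$. By \eqref{eq:grad} and \eqref{eq:absorb}, $|\psi|+t|\Delta_x\psi|\le Cp_{At}$. The function
\[
I(a)=\iint\psi(x,y)\rho_a(x)\rho_a(y)\,\dd x\,\dd y
\]
tends to $\cE_N(g)$ as $a\downarrow0$. By symmetry of $\psi$,
\[
|I'(a)|=2\Big|\iint\Delta_x\psi(x,y)\,\rho_a(x)\rho_a(y)\,\dd x\,\dd y\Big|\le\frac Ct\|\rho_{a+At/2}\|_2^2\le\frac Ct .
\]
So $|\cE_N(g)-I(\eps t)|\le C\eps$. For fixed $\eps$, \eqref{eq:R1} gives
\[
\Big|I(\eps t)-\iint\psi\Big|\le C\|\rho_{\eps t}-1\|_2(\|\rho_{\eps t}\|_2+1)\to0 .
\]
Finally $\iint\psi=(g,g-S_tg)/t\to\|\nabla g\|_2^2$. Let $\eps\to0$.
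\end{proof}

\emph{Proof of} (a). Let $f\in W$, and let $f_N$ be either $f|_{V_N}$ or $\tilde f$. In both cases $f_N^\circ-f\to0$ uniformly on $V_N$, because $\max D\to0$. Proposition~\ref{prop:upper} gives $\limsup Q_N(f_N)\le(f,Gf)$. Taking $u=Gf$ in \eqref{eq:var} and using Lemma~\ref{lem:energy} gives the matching lower bound. Thus
\begin{equation}\label{eq:fdd}
Q_N(f)\to(f,Gf)\quad\text{and}\quad Q_N(\tilde f)\to(f,Gf)\qquad\text{for all }f\in W.
\end{equation}

\emph{Proof of} (c). Let $k\ge2$. The min-max principle applied to the span of $e_1,\dots,e_k$, together with Lemma~\ref{lem:energy}, gives $\limsup\lambda_k^N\le\lambda_k$. Conversely, the span of the eigenvectors for $\lambda_2^N,\dots,\lambda_k^N$ contains a unit vector $f_N$ that is orthogonal in $L^2(\mu_N)$ to $e_2,\dots,e_{k-1}$. It satisfies $Q_N(f_N)\ge1/\lambda_k^N$. Any limit $F$ from Proposition~\ref{prop:upper} has $\|F\|_2\le1$ and is orthogonal to $e_1,\dots,e_{k-1}$. Hence $(F,GF)\le1/\lambda_k$, and $\liminf\lambda_k^N\ge\lambda_k$.

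\emph{Proof of} (b). Only (A2) remains. Fix $j\ge2$ and let $\sigma_N$ be the spectral measure of $e_j^\circ$ for $L_N$ on $L^2(\mu_N)$. By Lemma~\ref{lem:energy} and \eqref{eq:fdd},
\[
\int\frac{(\lambda-\lambda_j)^2}\lambda\,\sigma_N(\dd\lambda)=\cE_N(e_j)-2\lambda_j\|e_j^\circ\|_N^2+\lambda_j^2Q_N(e_j)\to0 .
\]
For fixed $a\ge0$ we have $(e^{-a\lambda}-e^{-a\lambda_j})^2\le C(\lambda-\lambda_j)^2/\lambda$ for all $\lambda>0$. So $\|e^{-aL_N}e_j^\circ-e^{-a\lambda_j}e_j^\circ\|_N\to0$. This proves (A2) for finite linear combinations of the $e_j$. These are uniformly dense in $W$ and the semigroups are contractions, so (A2) follows.

\subsubsection{The bandwidth condition is necessary}
The following proposition holds in every dimension and completes the proof of Theorem~\ref{thm:main}.

\begin{prop}\label{prop:nec}
Suppose that one of \textup{(a)--(c)}, or the convergence $\tP_N\to\phi$ in some $H^{-s}$, has positive probability. Then \eqref{eq:band} holds.
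\end{prop}

\begin{proof}
Since (b) implies (a) by \cite{CvG}, we need not consider (b). The other events are invariant under finite permutations of the points. By the Hewitt--Savage law, the event in question has probability one.

Put $g=e_2$. We claim that for random functions $u_N$ on $V_N$, along any subsequence,
\begin{equation}\label{eq:claim}
\E\|u_N-g\|_N^2\to0\quad\Longrightarrow\quad\limsup\E\,\cE_N(u_N)\ge\lambda_2 .
\end{equation}
Pass to a further subsequence along which $\|u_N-g\|_N\to0$ almost surely. In case (c), use $\cE_N(u_N)\ge\lambda_2^N\|u_N^\circ\|_N^2$. In the other cases $Q_N(f_N)\to1/\lambda_2$ with $f_N=g$ or $f_N=\tilde g$, and we use $\cE_N(u_N)\ge(f_N^\circ,u_N)_N^2/Q_N(f_N)$. Either way $\liminf\cE_N(u_N)\ge\lambda_2$ almost surely, and Fatou's lemma gives \eqref{eq:claim}.

We have $\E\,\cE_N(g)=(1-\frac1N)(1-e^{-t\lambda_2})/t\le\lambda_2$. So \eqref{eq:claim} with $u_N=g$ forces $t\to0$.

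Suppose now that $m:=Nt^{d/2}$ is bounded along a subsequence. We show that one relaxation step lowers the energy of $g$ by a fixed amount. Put
\[
\omega_j=t^{d/2}p_t(x_1,x_j),\quad\delta_j=\frac{g(x_1)-g(x_j)}{\sqrt t},\quad Y=\sum_{j=2}^N\omega_j\delta_j,\quad Z=\sum_{j=1}^N\omega_j .
\]
Then $L_Ng(x_1)=Y/(m\sqrt t)$ and $\rho_t(x_1)=Z/m$.

Given $x_1$, the variables $\omega_j(1+|\delta_j|)$, $j\ge2$, are independent. By \eqref{eq:absorb} they are bounded by $C$ and have mean at most $Ct^{d/2}$. As $m$ is bounded, the first three moments of their sum are at most $Cm$. Hence
\[
\E Y^2\le Cm,\qquad\E[ZY^2]\le Cm .
\]
The cross terms of $\E[Y^2\mid x_1]$ are squares of conditional means, so they are nonnegative. By the second bound in \eqref{eq:absorb},
\[
\E Y^2\ge(N-1)\E[\omega_2^2\delta_2^2]\ge\frac{cm}t\iint p_{t/A}(x,y)(g(x)-g(y))^2\,\dd x\,\dd y\ge cm .
\]

Let $u_N=g-\eps mt\,L_Ng$. By exchangeability, $\E\|u_N-g\|_N^2=\eps^2t\,\E Y^2\to0$. Expanding the energy and applying \eqref{eq:fact} to $L_Ng$, we obtain
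\[
\E\,\cE_N(u_N)\le\lambda_2-\frac{2\eps}m\E Y^2+\frac{\eps^2}m\E[ZY^2]\le\lambda_2-2c\eps+C\eps^2 .
\]
For small fixed $\eps$ this contradicts \eqref{eq:claim}.
\end{proof}

\begin{rmk}[Gaussian weights]\label{rmk:gauss}
Let $d\ge2$ and let $M$ be isometrically embedded in a Euclidean space. Replace $p_t$ in the conductances by $k_t(x,y)=\mathrm{Vol}(M)(4\pi t)^{-d/2}e^{-|x-y|^2/(4t)}$. Use the short-time expansion of $p_t$ near the diagonal and Varadhan's formula away from it. For every $\eta\in(0,1)$ they give a $\delta>0$ such that, for small $t$,
\[
(1-\eta)^dp_{(1-\eta)t}\le k_t\le(1+\eta)^dp_{(1+\eta)t}+e^{-\delta/t}.
\]
The last term adds at most $t^{-1}e^{-\delta/t}\|u^\circ\|_N^2$ to the energy, which is negligible by (A1). So under \eqref{eq:band} the new energy lies between $1-O(\eta)$ and $1+O(\eta)$ times the heat kernel energies with bandwidths $(1\mp\eta)t$. By \eqref{eq:var} and min-max, (a) and (c) hold for these weights too.
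\end{rmk}

\subsection{The threshold on the circle}
For $t\to0$ and $\ell>1/4$, events (a)--(c) were proved in Subsection~\ref{sec:suff}. The case $t\not\to0$ is covered by Proposition~\ref{prop:nec}.

Suppose that $\ell<1/4$. Along a subsequence, $t\le\beta\log N/N^2$ with $\beta<1/4$. Choose $\eta\in(0,1)$ with $\eta^2>4\beta$. Almost surely, for large $N$, each of the arcs $(0,\frac14)$ and $(\frac12,\frac34)$ contains a gap of length at least $\eta\log N/N$. These two gaps split $V_N$ into two parts. Let $u$ be the indicator of the part that meets $[\frac14,\frac12]$.

Points in different parts are at distance $r\ge\eta\log N/N$. For such $r$, the bound $p_t/t\le Ct^{-3/2}e^{-r^2/(4t)}$ is increasing in $t\le\beta\log N/N^2$. Hence
\[
p_t/t\le CN^3\exp\big(-N^2r^2/(4\beta\log N)\big).
\]
By \eqref{eq:max}, at most $C(\log N)^6$ pairs in different parts have $r\le(\log N)^2/N$. Along the subsequence we get
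\[
\cE_N(u)\le C(\log N)^6N^{1-\eta^2/(4\beta)}+CN^3e^{-(\log N)^3/(4\beta)}\to0 .
\]
Take $f\in W$ vanishing on the two arcs, with $\int_{1/4}^{1/2}f=1$. Then $(f^\circ,u)_N\to1$, and likewise for $\tilde f$. By \eqref{eq:var}, $Q_N(f)$ and $Q_N(\tilde f)$ tend to infinity along the subsequence, and so $\lambda_2^N$ tends to zero along it. Thus all four events fail almost surely. The Sobolev statement for $\ell>1/4$ is proved in the next section.

\section{Convergence of the Voronoi extension}\label{sec:vor}

We prove Theorem~\ref{thm:vor} and the rest of Theorem~\ref{thm:circle}. If $s\le d/2-1$, then $\sum_j\lambda_j^{-1-s}=\infty$, so $\phi\notin H^{-s}$; in this case \eqref{eq:window} cannot hold either. So let $s>\max(0,d/2-1)$.

Condition \eqref{eq:window} implies \eqref{eq:band}. By Proposition~\ref{prop:nec} we may therefore work under the assumptions of Subsection~\ref{sec:suff}. In view of \eqref{eq:fdd}, it remains to show that \eqref{eq:tail} holds if and only if $t\Lambda_s(N)\to0$.

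\subsection{Definitions}
Fix $\sigma$ with $\max(0,d/2-1)<\sigma<\min(s,d/2)$, and put
\[
\frac1p=\frac12+\frac\sigma d,\qquad\alpha=1-\frac{2\sigma}d,\qquad\kappa(x_i)=\|\nu_i\|_{-s}^2 .
\]
Then $1<p<2$, $(d-1)p<d$ and $0<\alpha<1$. For every $f:V_N\to\R$ the cells are disjoint, so
\begin{equation}\label{eq:Lp}
\Big\|\frac1N\sum_if(x_i)\nu_i\Big\|_p^p=\int|f|^p\zeta^{p-1}\,\dd\mu_N .
\end{equation}
The same identity holds for vector-valued $f$.

\subsection{Tightness}
Assume $t\Lambda_s(N)\to0$. For $x\in M$ define the $T_xM$-valued functions
\[
K(x,y)=\nabla G\big(p_\tau(\cdot,y)-\rho\big)(x),\qquad F_x=\frac1N\sum_iK(x,x_i)\nu_i .
\]
Then $\nabla GT\tilde e_j^{\,\circ}(x)=(F_x,e_j)$. Square \eqref{eq:key} with $f=\tilde e_j$, sum over $j>J$, and apply the Sobolev inequality to the components of $F_x$. This gives
\begin{equation}\label{eq:split}
R_N(J)\le C\lambda_J^{\sigma-s}\int b(x)\|F_x\|_p^2\,\dd x+2t\int w\kappa\,\dd\mu_N .
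\end{equation}
We show that the first integral is bounded and that the second term tends to zero. This yields \eqref{eq:tail}.

\emph{The first term.} By \eqref{eq:R1} and the bound on the Green's kernel, $\nabla G\rho$ is bounded. Jensen's inequality then gives
\[
|K(x,y)|^p\le Ck(x,y),\qquad k(x,y):=\int r(x,z)^{(1-d)p}p_\tau(z,y)\,\dd z .
\]
Since $(d-1)p<d$, we have $\int k(x,y)\,\dd x\le C$. By H\"older's inequality and \eqref{eq:R1}, also
\[
\int k(x,y)\,\mu_N(\dd y)=\int r(x,z)^{(1-d)p}\rho(z)\,\dd z\le C .
\]
As $p<2$, we can choose $\theta$ with $2/p<\theta<1/(p-1)$. By \eqref{eq:Lp}, Jensen's inequality and Lemma~\ref{lem:sample}(iv),
\[
\int\|F_x\|_p^{p\theta}\,\dd x\le C\iint k(x,y)\zeta(y)^{(p-1)\theta}\mu_N(\dd y)\,\dd x\le C .
\]
If $d\ge2$, then $b$ is bounded in every $L^{q_1}$ by Lemma~\ref{lem:b}. Since $p\theta>2$, H\"older's inequality bounds the first integral in \eqref{eq:split}. If $d=1$, then $k\equiv1$, so $\sup_x\|F_x\|_p\le C$, and it suffices that $\int b\le C$.

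\emph{The second term.} Split the sum defining $\kappa$ at $j=N$. The low modes contribute at most $C\Lambda_s(N)$, by Jensen's inequality and \eqref{eq:weyl}. The high modes contribute at most
\[
\lambda_N^{\sigma-s}\|\nu_i\|_{-\sigma}^2\le CN^{2(\sigma-s)/d}v_i^{-\alpha}=CN^{1-2s/d}\zeta(x_i)^\alpha .
\]
Since $N^{1-2s/d}\le C\Lambda_s(N)$, we obtain $\kappa\le C\Lambda_s(N)(1+\zeta^\alpha)$. Now choose $\theta\in(1,1/\alpha)$. By Jensen's inequality,
\[
\int w^{\theta'}\dd\mu_N\le\int S_\tau(\rho^{-\theta'})\,\dd\mu_N=\int\rho^{1-\theta'}\dd x .
\]
Whenever the right side is bounded, H\"older's inequality and Lemma~\ref{lem:sample}(iv) give
\[
t\int w\kappa\,\dd\mu_N\le Ct\Lambda_s(N)\to0 .
\]
By Lemma~\ref{lem:sample}(iii) this covers $d\ge2$. On the circle it covers those $N$ with $t\ge\beta\log N/N^2$, for a large enough constant $\beta$. For the remaining $N$ we use $\int w\,\dd\mu_N=1$, $\Lambda_s(N)\le CN$, and $\max\zeta^\alpha\le(N\int\zeta^{\alpha\theta}\dd\mu_N)^{1/\theta}\le CN^{1/\theta}$. These give
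\[
t\int w\kappa\,\dd\mu_N\le CN^{1/\theta-1}\log N\to0 .
\]

\subsection{Failure of tightness}
We now show that \eqref{eq:tail} implies $t\Lambda_s(N)\to0$. Since $t\to0$, we may assume $s\le d/2$.

By \eqref{eq:fact} and \eqref{eq:var}, $Q_N(f)\ge t\int(f^\circ)^2\rho_t^{-1}\dd\mu_N$. We have $\tilde e_j^{\,\circ}(x_i)=(\nu_i-\bar\nu,e_j)$, where $\bar\nu=\frac1N\sum_i\nu_i$. The norm $\|\bar\nu\|_{-s}$ is bounded, by \eqref{eq:Lp}, Lemma~\ref{lem:sample}(iv) and the Sobolev inequality. The modes $j\le J$ contribute at most a constant $C_J$ to $\kappa$. Therefore
\begin{equation}\label{eq:low}
R_N(J)\ge\frac tN\sum_i\frac{\big(\frac12\kappa(x_i)-C_J\big)_+}{\rho_t(x_i)} .
\end{equation}

Let $R$ be as in Lemma~\ref{lem:sample}(i). Call $i$ good if at least half of the volume of $C_i$ lies within distance $Rh$ of $x_i$. The other cells have total volume at most $2|\{D>Rh\}|\le1/2$. Each good cell has volume at most $C/N$, so there are at least $cN$ good indices. Moreover $\int\rho_t\,\dd\mu_N=\|\rho\|_2^2$ is bounded. By Markov's inequality, at least $cN/2$ of the good indices satisfy $\rho_t(x_i)\le C$.

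For good $i$ and $h^2\le a\le1$, \eqref{eq:gauss} gives $(\nu_i,S_a\nu_i)\ge ca^{-d/2}$. Since also $(\nu_i,S_a\nu_i)\ge1$ for all $a$,
\[
\kappa(x_i)=\frac1{\Gamma(s)}\int_0^\infty a^{s-1}\big((\nu_i,S_a\nu_i)-1\big)\,\dd a\ge c\int_{h^2}^1a^{s-1-d/2}\,\dd a-C\ge c\Lambda_s(N)-C .
\]
Inserting this into \eqref{eq:low} gives $R_N(J)\ge ct\Lambda_s(N)-C_Jt$ for large $N$, with $c$ independent of $J$. Hence
\[
\limsup_NR_N(J)\ge c\limsup_Nt\Lambda_s(N)\qquad\text{for every }J .
\]
So \eqref{eq:tail} forces $t\Lambda_s(N)\to0$. This completes the proofs of Theorems~\ref{thm:vor} and~\ref{thm:circle}.\qed

\end{document}
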